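\documentclass[final]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate,hyperref}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\diff}{\,\textup{d}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Time fractional gradient flows: A short proof]{Time fractional gradient flows: A short proof of well posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34G20, 35R11, 47H05}
\keywords{Caputo derivative, gradient flows, energy solutions, truncated Marchaud derivative}

\begin{abstract}
We give a short proof of the theorem of Li and Salgado on existence, uniqueness and H\"older continuity of energy solutions to time fractional gradient flows. We cut off the kernel of the Caputo derivative at a finite height and solve the resulting problem by a contraction. The fractional integral of the truncated derivative is an averaging operator. This one fact yields the a priori bound, identifies the limit, and gives uniqueness. The proof needs no time discretization, no smoothing of the energy or the data, and no theory of completely positive kernels. The constant in the H\"older estimate can be taken equal to $4$ for every order of differentiation.
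\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A common way to build memory into a gradient flow is to replace the time derivative by the Caputo derivative of order $\alpha\in(0,1)$. For a smooth function this is
\[
  D_c^\alpha w(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}\dot w(s)\diff s .
\]
Given a convex, lower semicontinuous (l.s.c.) energy $\Phi$ on a Hilbert space $\mH$, one arrives at
\begin{equation}\label{eq:flow}
  \begin{dcases}
    D_c^\alpha u(t)+\partial\Phi(u(t))\ni f(t), & t\in(0,T],\\
    u(0)=u_0 .
  \end{dcases}
\end{equation}
Li and Salgado \cite[Theorem 4.5]{LS} proved that, if $u_0$ has finite energy and the fractional integral of $\|f\|^2$ is bounded, then \eqref{eq:flow} has a unique energy solution, which is H\"older continuous with exponent $\alpha/2$. The aim of this note is to prove their theorem, in full, from the textbook properties of the resolvent of $\partial\Phi$ and basic functional analysis.

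Let us describe the existing proofs. The one in \cite{LS}, which builds on work of Li and Liu \cite{LL19}, discretizes in time. It requires sign and monotonicity properties of the inverse of a quadrature matrix, the positivity of a nonlocal interpolation basis, weighted estimates for the local averages of $f$, and a comparison between the solutions on two partitions. These tools also serve the numerical analysis in \cite{LS}, which we do not revisit. A second approach is due to Akagi \cite{Akagi}, and was developed further in \cite{AN,Nakajima}, where continuous solutions are obtained. It combines a regularization argument with the maximal monotonicity of the nonlocal derivative and a fractional chain rule. The kernels that approximate the derivative there are defined through Volterra equations, and their sign and monotonicity come from the theory of completely positive kernels \cite{CN}; see \cite[Section 3.2]{AN}.

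Our argument is as follows. Normalize $u_0=0$ and $\Phi(0)=0$. Let $D_\ve$ be the derivative whose kernel is frozen at its value at $\ve$ for smaller times, and let $\ell$ be the kernel of the fractional integral. The problem $D_\ve u_\ve+\partial\Phi(u_\ve)\ni f$ is a fixed point equation for a contraction, and the definition of the subdifferential gives
\[
  2D_\ve[\Phi(u_\ve)]+\|D_\ve u_\ve\|^2\le\|f\|^2 .
\]
Now $w\mapsto\ell*D_\ve w$ is convolution with a nonnegative approximate identity. Convolving the inequality with $\ell$ therefore turns its first term into an average of the energy, which is bounded below. What remains is the estimate that the theorem needs, already with the exact weight $\ell$. One weak limit finishes the proof.

The individual ingredients have a history. Approximation by bounded kernels was used by Gripenberg \cite{Gripenberg} to construct generalized solutions for accretive operators. The operator $D_\ve$ is the truncated Marchaud derivative, and its averaging property is the classical means of inverting the fractional integral \cite[Section 6]{SKM}, \cite{SC}. The convexity inequality for regular kernels is in \cite[Proposition 3.4]{Akagi}; see \cite{Zacher} for the quadratic case, and \cite[Lemma 4.6]{LS} for the discrete counterpart of our a priori bound. The H\"older embedding goes back to \cite[Lemma 5.8]{LL19}, the identification of the limit is Minty's device \cite{Minty}, and uniqueness is deduced from strong monotonicity of the derivative in \cite{LRS}. What we add is the observation that the averaging property can replace both the discrete theory and the operator theory described above. None of the results in this paragraph is assumed below.

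Section~\ref{sec:prelim} fixes notation and records two facts about the fractional integral. Section~\ref{sec:trunc} introduces the truncated derivative. The theorem is stated and proved in Section~\ref{sec:theory}.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $T\in(0,\infty)$, $\alpha\in(0,1)$, and $\mH$ is a real separable Hilbert space with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.

\subsection{Convex energies}
As in \cite{LS}, the energy $\Phi:\mH\to\mR\cup\{+\infty\}$ is convex and l.s.c., the set $D(\Phi)=\{\Phi<+\infty\}$ is nonempty, and $\Phi_{\inf}=\inf_\mH\Phi>-\infty$. We write $\xi\in\partial\Phi(w)$ if
\begin{equation}\label{eq:subdiff}
  \Phi(w)-\Phi(z)\le\langle\xi,w-z\rangle\qquad\forall z\in D(\Phi).
\end{equation}
Adding two such inequalities shows that $\partial\Phi$ is monotone. We use one fact from convex analysis \cite[Proposition 2.2 and Example 2.3.4]{Brezis}: for every $\lambda>0$ and $x\in\mH$ there is a unique $J_\lambda x\in\mH$ with
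\[
  x-J_\lambda x\in\lambda\,\partial\Phi(J_\lambda x),
\]
and the resolvent $J_\lambda:\mH\to\mH$ is $1$-Lipschitz.

\subsection{Vector valued time dependent functions}
We set $\mX=L^2(0,T;\mH)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|_\mX$. Applied pointwise in time, $J_\lambda$ is a $1$-Lipschitz map of $\mX$ into itself. We write $(g*w)(t)=\int_0^tg(t-s)w(s)\diff s$, and recall Young's inequality $\|g*w\|_{L^p}\le\|g\|_{L^1}\|w\|_{L^p}$. Define
\[
  k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \ell(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad t>0,
\]
and $k=\ell=0$ for $t\le0$. On $(0,\infty)$ both kernels are positive and decreasing, and $k*\ell=1$ by Euler's Beta integral. The space $L^2_\alpha(0,T;\mH)$ consists of the measurable $w$ for which
\[
  \|w\|_{L^2_\alpha(0,T;\mH)}^2=\sup_{t\in[0,T]}\int_0^t(t-s)^{\alpha-1}\|w(s)\|^2\diff s=\Gamma(\alpha)\sup_{[0,T]}\ell*\|w\|^2
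\]
is finite. Taking $t=T$ shows that it is contained in $\mX$.

\begin{Lemma}[H\"older continuity]\label{lem:holder}
Let $v\in\mX$ satisfy $\ell*\|v\|^2\le M$ a.e.~in $(0,T)$, where $M$ is a constant. Then this bound holds, and $\ell*v$ is defined, at every point of $[0,T]$. Moreover,
\[
  \|(\ell*v)(t_2)-(\ell*v)(t_1)\|^2\le\frac{4M}{\Gamma(1+\alpha)}|t_2-t_1|^\alpha\qquad\forall t_1,t_2\in[0,T].
\]
\end{Lemma}
\begin{proof}
The bound extends to every $t$ by Fatou's lemma, and then $(\ell*\|v\|)(t)<\infty$ by the Cauchy--Schwarz inequality. For $t_1<t_2$ let $g(s)=|\ell(t_2-s)-\ell(t_1-s)|$. Then $\int_0^Tg\|v\|^2\le2M$ and
\[
  \int_0^Tg=\frac{2(t_2-t_1)^\alpha+t_1^\alpha-t_2^\alpha}{\Gamma(1+\alpha)}\le\frac{2(t_2-t_1)^\alpha}{\Gamma(1+\alpha)} .
\]
The claim follows from $\big(\int_0^Tg\|v\|\big)^2\le\int_0^Tg\cdot\int_0^Tg\|v\|^2$.
\end{proof}

\subsection{The Caputo derivative}
Suppose that $u\in\mX$ attains the value $u_0$ in the sense that
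\begin{equation}\label{eq:ic}
  \lim_{t\downarrow0}\frac1t\int_0^t\|u(s)-u_0\|^2\diff s=0 .
\end{equation}
Its generalized Caputo derivative $D_c^\alpha u$ is the distributional derivative of $k*(u-u_0)$; see \cite{LL18,LS}. For such $u$, and $v\in\mX$, we have the familiar equivalence
\begin{equation}\label{eq:volterra}
  D_c^\alpha u=v\quad\iff\quad u=u_0+\ell*v\ \text{ a.e.}
\end{equation}
Indeed, the identity on the right gives $k*(u-u_0)=1*v$, whose derivative is $v$. Conversely, the identity on the left gives $k*(u-u_0)=c+1*v$ on $(0,T)$ for some $c\in\mH$. The mean of $k*(u-u_0)$ over $(0,t)$ tends to zero as $t\downarrow0$, by Young's inequality and \eqref{eq:ic}, so $c=0$. It remains to convolve with $\ell$ and differentiate. This argument applies whether the distributional derivative is taken on $(0,T)$ or, after extension by zero, on $(-\infty,T)$.

\section{Truncation of the Caputo derivative}\label{sec:trunc}

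\subsection{The truncated derivative}
For $\ve\in(0,T)$ let
\[
  k_\ve=\min\{k,k(\ve)\},\qquad \nu_\ve=-k'\chi_{(\ve,\infty)}\ge0,
\]
so that $k_\ve=k(\ve)-1*\nu_\ve$ on $(0,T]$. For an integrable function $w$, scalar or $\mH$-valued, we set
\begin{equation}\label{eq:Deps}
\begin{aligned}
  D_\ve w(t)&=k(\ve)w(t)-(\nu_\ve*w)(t)\\
  &=k_\ve(t)w(t)+\int_0^t\nu_\ve(t-s)\big(w(t)-w(s)\big)\diff s .
\end{aligned}
\end{equation}
This is the derivative of $k_\ve*w$. Since $\int_0^T\nu_\ve=k(\ve)-k(T)$, Young's inequality gives, for $w\in\mX$,
\begin{equation}\label{eq:coercive}
  \|\nu_\ve*w\|_\mX\le\big(k(\ve)-k(T)\big)\|w\|_\mX,\qquad\text{and hence}\qquad (D_\ve w,w)\ge k(T)\|w\|_\mX^2 .
\end{equation}

\subsection{The averaging property}
Let $m_\ve=k(\ve)\ell-\nu_\ve*\ell\in L^1(0,T)$. As convolution is associative and commutative, every integrable $w$ satisfies
\begin{equation}\label{eq:key}
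  \ell*D_\ve w=D_\ve(\ell*w)=m_\ve*w\quad\text{a.e.}
\end{equation}

\begin{Lemma}[averaging]\label{lem:avg}
We have $m_\ve\ge0$ a.e.~and $\int_0^Tm_\ve\le1$. As $\ve\downarrow0$, $m_\ve*w\to w$ in $\mX$ for every $w\in\mX$. If $w_\ve\rightharpoonup w$ in $\mX$ along a sequence $\ve\downarrow0$, then also $m_\ve*w_\ve\rightharpoonup w$.
\end{Lemma}
\begin{proof}
On $(0,\ve)$ we have $m_\ve=k(\ve)\ell>0$. For $t>\ve$, the identity $k*\ell=1$ gives
\[
  \int_0^tm_\ve=(k_\ve*\ell)(t)=1-\int_0^\ve\big(k(s)-k(\ve)\big)\ell(t-s)\diff s .
\]
Because $k$ and $\ell$ decrease, the right hand side is at most $1$ and is nondecreasing in $t$. This proves the first assertion. For fixed $t>0$ the right hand side tends to $1$ as $\ve\downarrow0$, so $m_\ve$ is an approximate identity. Extend $w\in\mX$ by zero. By the continuity of translations in $L^2$,
\[
  \int_0^Tm_\ve(s)\,w(\cdot\mp s)\diff s\to w\quad\text{in }\mX
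\]
for either sign. Thus both the operators $w\mapsto m_\ve*w$ and their adjoints converge strongly to the identity, which gives the other two assertions.
\end{proof}

In particular, $D_\ve(\ell*v)\to v$ for $v\in\mX$. Taking $w=\ell*v$ in \eqref{eq:coercive} and letting $\ve\downarrow0$, we get
\begin{equation}\label{eq:positive}
  (v,\ell*v)\ge k(T)\|\ell*v\|_\mX^2\qquad\forall v\in\mX .
\end{equation}

\section{Time fractional gradient flow: Well posedness}\label{sec:theory}

\subsection{Energy solutions}
The notion of solution is that of \cite[Definition 4.2]{LS}.

\begin{Definition}[energy solution]
An energy solution of \eqref{eq:flow} is a function $u\in\mX$ that satisfies \eqref{eq:ic}, has $D_c^\alpha u\in\mX$, and obeys
\begin{equation}\label{eq:evi}
  (D_c^\alpha u,u-w)+\int_0^T\big[\Phi(u(t))-\Phi(w(t))\big]\diff t\le(f,u-w)\qquad\forall w\in\mX .
\end{equation}
\end{Definition}

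\subsection{Existence and uniqueness}
The following is \cite[Theorem 4.5]{LS}, with the number $4$ in place of a constant depending on $\alpha$.

\begin{Theorem}[well posedness]\label{thm:main}
Let $u_0\in D(\Phi)$ and $f\in L^2_\alpha(0,T;\mH)$. Then \eqref{eq:flow} has exactly one energy solution $u$. It satisfies $f(t)-D_c^\alpha u(t)\in\partial\Phi(u(t))$ for a.e.~$t\in(0,T)$, and $D_c^\alpha u\in L^2_\alpha(0,T;\mH)$. Moreover, $u\in C^{0,\alpha/2}([0,T];\mH)$, and for all $t,t_1,t_2\in[0,T]$
\begin{gather}
  u(t)=u_0+\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}D_c^\alpha u(s)\diff s,\label{eq:repr}\\
  \|u(t_2)-u(t_1)\|\le4\,|t_2-t_1|^{\alpha/2}\Big(\|f\|_{L^2_\alpha(0,T;\mH)}^2+\Phi(u_0)-\Phi_{\inf}\Big)^{1/2}.\label{eq:holder}
\end{gather}
\end{Theorem}

Set $E=\Phi(u_0)-\Phi_{\inf}\ge0$. Replacing $u$ by $u-u_0$ and $\Phi$ by $\Phi(u_0+\cdot)-\Phi(u_0)$, we assume for the proof that
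\[
  u_0=0,\qquad\Phi(0)=0,\qquad\Phi\ge-E .
\]
We first solve the truncated problem.

\begin{Lemma}[a priori bounds]\label{lem:apriori}
For every $\ve\in(0,T)$ there is $u_\ve\in\mX$ such that, with $v_\ve=D_\ve u_\ve$,
\begin{equation}\label{eq:approx}
  f-v_\ve\in\partial\Phi(u_\ve)\quad\text{a.e.}
\end{equation}
The functions $u_\ve$ and $v_\ve$ are bounded in $\mX$ uniformly in $\ve$, and
\begin{equation}\label{eq:bound}
  \ell*\|v_\ve\|^2\le\ell*\|f\|^2+2E\quad\text{a.e.}
\end{equation}
\end{Lemma}
\begin{proof}
With $\lambda=1/k(\ve)$, inclusion \eqref{eq:approx} is equivalent to
\[
  u_\ve=J_\lambda\big(\lambda f+\lambda\,\nu_\ve*u_\ve\big).
\]
By \eqref{eq:coercive}, the right hand side defines a contraction of $\mX$ with constant $1-k(T)/k(\ve)$. Hence $u_\ve$ exists.

Let $\phi=\Phi(u_\ve)$, which is measurable because $\Phi$ is l.s.c., and let $\xi=f-v_\ve\in\mX$. By \eqref{eq:subdiff}, for a.e.~$t$ and $s$,
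\begin{equation}\label{eq:convex}
  -E\le\phi(t)\le\langle\xi(t),u_\ve(t)\rangle,\qquad \phi(t)-\phi(s)\le\langle\xi(t),u_\ve(t)-u_\ve(s)\rangle .
\end{equation}
In particular $\phi\in L^1(0,T)$. The weights in the second line of \eqref{eq:Deps} are nonnegative, so
\[
  D_\ve\phi\le\langle\xi,D_\ve u_\ve\rangle=\langle f-v_\ve,v_\ve\rangle\le\tfrac12\|f\|^2-\tfrac12\|v_\ve\|^2 .
\]
We convolve with $\ell$. By \eqref{eq:key} and Lemma~\ref{lem:avg} we have $\ell*D_\ve\phi=m_\ve*\phi\ge-E$, and \eqref{eq:bound} follows.

Convolving \eqref{eq:bound} with $k$ gives $\|v_\ve\|_\mX^2\le\|f\|_\mX^2+2E\int_0^Tk$. Finally, \eqref{eq:coercive} and the first part of \eqref{eq:convex} give $k(T)\|u_\ve\|_\mX^2\le(v_\ve,u_\ve)\le(f,u_\ve)+ET$, which bounds $u_\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Uniqueness.} Let $u_1,u_2$ be energy solutions. The choice $w=0$ in \eqref{eq:evi} shows that $\Phi(u_1)$ and $\Phi(u_2)$ are integrable. Testing the inequality for each solution with the other and adding, we obtain $(v,u_1-u_2)\le0$, where $v=D_c^\alpha u_1-D_c^\alpha u_2$. By \eqref{eq:volterra} we have $u_1-u_2=\ell*v$, so \eqref{eq:positive} gives $u_1=u_2$.

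\emph{The limit and its regularity.} By Lemma~\ref{lem:apriori} there is a sequence $\ve\downarrow0$ along which $u_\ve\rightharpoonup u$ and $v_\ve\rightharpoonup v$ in $\mX$. By \eqref{eq:key} we have $m_\ve*u_\ve=\ell*v_\ve$. Lemma~\ref{lem:avg} then yields
\begin{equation}\label{eq:limit}
  u=\ell*v,\qquad\text{and therefore}\qquad D_\ve u=m_\ve*v\to v\quad\text{strongly in }\mX .
\end{equation}
The set of $z\in\mX$ with $\ell*\|z\|^2\le\ell*\|f\|^2+2E$ a.e.~is convex. It is closed, since $z\mapsto\ell*\|z\|^2$ is continuous from $\mX$ to $L^1(0,T)$. It is thus weakly closed, and by \eqref{eq:bound} it contains $v$. As $\Gamma\ge\frac12$ on $(0,\infty)$, we may apply Lemma~\ref{lem:holder} with
\[
  M=2\big(\|f\|^2_{L^2_\alpha(0,T;\mH)}+E\big),\qquad \frac{4M}{\Gamma(1+\alpha)}\le16\big(\|f\|^2_{L^2_\alpha(0,T;\mH)}+E\big).
\]
It shows that $v\in L^2_\alpha(0,T;\mH)$, and that the representative $u=\ell*v$ is defined on all of $[0,T]$ and satisfies \eqref{eq:holder}. Since $u(0)=0$, condition \eqref{eq:ic} holds. Then $D_c^\alpha u=v$ by \eqref{eq:volterra}, which proves \eqref{eq:repr}.

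\emph{The inclusion.} Define $z=J_1(u+f-v)$ and $\eta=u+f-v-z$. Then $z,\eta\in\mX$ and $\eta\in\partial\Phi(z)$ a.e. The monotonicity of $\partial\Phi$, together with \eqref{eq:approx} and \eqref{eq:coercive}, gives
\begin{align*}
  0&\le(f-v_\ve-\eta,\,u_\ve-z)+(v_\ve-D_\ve u,\,u_\ve-u)\\
   &=(f-\eta-D_\ve u,\,u_\ve-u)+(f-v_\ve-\eta,\,u-z).
\end{align*}
In the last line, the first term tends to zero, because $D_\ve u$ converges strongly by \eqref{eq:limit} and $u_\ve-u\rightharpoonup0$. The second tends to $(f-v-\eta,u-z)=-\|u-z\|_\mX^2$. Hence $z=u$, and so $f-v=\eta\in\partial\Phi(u)$ a.e.

By \eqref{eq:subdiff}, this inclusion implies that $-E\le\Phi(u)\le\langle f-v,u\rangle$, so $\Phi(u)$ is integrable. It also implies that $\Phi(u)-\Phi(w)\le\langle f-v,u-w\rangle$ a.e., for every $w\in\mX$. Integration in time gives \eqref{eq:evi}, so $u$ is an energy solution.
\end{proof}

\begin{Remark}[generalization]
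The hypothesis $f\in L^2_\alpha(0,T;\mH)$ served only to apply Lemma~\ref{lem:holder}. For any $f\in\mX$ the same proof gives a unique $u$ of the form $u_0+\ell*v$, with $v\in\mX$, such that $f-v\in\partial\Phi(u)$ a.e. This is the notion of solution used in \cite{Akagi}. The power form of the kernels is not needed for this statement either. It suffices that $k$ and $\ell$ be positive, nonincreasing and locally integrable on $[0,\infty)$, with $k*\ell=1$. One takes $k$ right continuous and lets $\nu_\ve$ be the measure $-\textup{d}k$ restricted to $(\ve,\infty)$.
\end{Remark}

\end{document}
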